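\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}

\begin{document}

\title{Full Characterization of the Memory-Rate Region of Two-User Coded Caching with Heterogeneous Files, Caches and Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coded caching with two users and any number of files. The file sizes and the two cache sizes are arbitrary, every pair of requests has its own delivery rate, and no restriction is placed on the codes. The region of achievable cache sizes and rates was previously known only for libraries of two files. We determine it for all libraries. The region is a polyhedron whose key constraint bounds the weight of a maximum spanning forest on the set of files. All of its points are achieved by binary linear codes in which each cached symbol is a bit of one file or the sum of two bits of different files. Hence, the optimal worst-case rate and the optimal expected rate under any joint distribution of the requests can be computed in polynomial time. For equal caches and symmetric request distributions, we give a necessary and sufficient condition for uncoded placement to be optimal for all file and cache sizes. The condition holds whenever the users draw their requests independently from a common popularity distribution. For files of equal size, this leads to an explicit solution of the two-user problem with nonuniform demands. Each corner point of the optimal tradeoff divides the library into at most three groups, which are cached in full, split between the users, and not cached.
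\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Background}
In coded caching \cite{MN}, a server fills the caches of its users before their requests are known. It later answers all the requests with a single broadcast message. When the caches are filled suitably, one symbol of this message can be useful to several users. The basic question is which cache sizes and message lengths can be achieved together.

Most exact answers concern files of the same size and popularity and caches of the same capacity. One can then average a code over all permutations of the files, which leaves only a few distinct entropies to be bounded. This is no longer possible when the files differ in size or in popularity. A cache may devote different amounts of storage to different files, and it may code across any subset of them. For nonuniform demands, the general comparisons with unrestricted codes have therefore been approximate \cite{NM,ZLW}. Even with two users, the optimal rate has been unknown for a general library.

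\subsection{Related Work}\label{sec:related}
Two lines of work give exact results for two users. The first allows arbitrary codes but restricts the library. For files of equal size and equal caches, the worst-case rate was found in \cite{MN} for two files and in \cite{Tian} for any number of files. The expected rate under uniform demands was found in \cite{YMA}. The worst-case rate with unequal caches was determined in \cite{YG} for two files and by Cao \emph{et al.} \cite{Cao} for any number of files of equal size. The scheme in \cite{Cao} stores the sums of consecutive files in one cache.

The work closest to ours is that of Chang, Peleato and Wang \cite{CPW}. They allowed arbitrary file sizes, cache sizes and request distributions at the same time, and solved the case of two users and two files. For larger libraries, \cite{CWP} treats special patterns of overlap between the sets of files that the two users may request. A recent version of the fully heterogeneous problem with demand privacy is again solved for two users and two files \cite{ER}.

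The second line of work allows arbitrary popularities but assumes that the caches hold uncoded bits. Sahraei, Quinton and Gastpar \cite{SQG} solved this problem for two files. Deng and Dong \cite{DD} studied it for two users, as a linear program in the subfile sizes. Saberali, Lampe and Blake \cite{SLB} expressed the expected rate of clique cover delivery through the Lov\'asz extension of a submodular function. These works do not compare the resulting rates with those of coded placement.

\subsection{Our Contributions}
We solve the fully heterogeneous two-user problem for every number of files $N$. The results are as follows.
\begin{itemize}
\item Theorem~\ref{th:region} gives the region of all achievable cache sizes and $N^2$ per-request rates. The converse holds for nonlinear codes with vanishing error probability. The region is achieved by linear codes with no error.
\item Theorem~\ref{th:uncoded} considers equal caches and a symmetric joint distribution of the requests. It determines exactly for which distributions uncoded placement is optimal for all file and cache sizes. These include all independent and identically distributed requests.
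\item Theorem~\ref{th:popularity} gives the optimal expected rate among all codes for an arbitrary popularity distribution, equal caches and files of equal size. It is the lower convex envelope of $O(N^2)$ explicit points.
\end{itemize}

The main difficulty is that two caches can create dependence among the files in many ways. We weight each pair of files by their mutual information given both caches. We then show that the total storage has to pay for a maximum-weight forest of this graph. The weight of that forest is the Lov\'asz extension of the rank function of a graph, so it can be evaluated one level set at a time. In each level set, a connected component of $c$ files can be served by storing $c-1$ sums of two bits. Moreover, it does not matter which user stores which sum. Any pair of caches can thus be replaced by a linear pair that is no larger and is at least as good for every request.

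Several ingredients are known. The two-step bound on the delivery rate is standard \cite{WSW,YMA}. Our forest bound refines the tree bound on joint entropy due to Chow and Liu \cite{CL}. The delivery step is the linear computation broadcast scheme of Sun and Jafar \cite{SJ}. The proof of Theorem~\ref{th:popularity} uses the description of the expected rate as a Lov\'asz extension from \cite{SLB}. We include proofs of all these ingredients.

Section~\ref{sec:setup} states the problem and introduces the parameters that describe the region. Section~\ref{sec:converse} extracts these parameters from an arbitrary code. Section~\ref{sec:region} builds a linear code from them and gives the region. Section~\ref{sec:expected} treats the expected rate, and Section~\ref{sec:con} concludes.

\section{Problem Setup and Formulation of Storage and Delivery Rates}\label{sec:setup}
\subsection{Problem Setup}
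\begin{notation}
We write $[N]=\{1,\ldots,N\}$, $x^+=\max\{x,0\}$ and $W_S=(W_n)_{n\in S}$. Entropies are measured in bits.
\end{notation}

Fix $N\geq2$ and file sizes $F_1,\ldots,F_N\geq0$. For a block length $L$, the files $W_1,\ldots,W_N$ are independent, and $W_n$ consists of $f_n=\lfloor F_nL\rfloor$ uniformly distributed bits.

During placement, user $k\in\{1,2\}$ stores a string $Z_k$ of $m_k$ bits, which is an arbitrary function of the library. We write $Z=(Z_1,Z_2)$. The placement is \emph{uncoded} if each $Z_k$ is a fixed subset of the bits of the library.

During delivery, user 1 requests a file $a$ and user 2 requests a file $b$, where $a=b$ is allowed. The pair $(a,b)$ is known to all parties. The server broadcasts a string $X_{ab}$ of $r_{ab}$ bits, which is again an arbitrary function of the library. User 1 estimates $W_a$ from $(X_{ab},Z_1)$, and user 2 estimates $W_b$ from $(X_{ab},Z_2)$. The error probability of a code is the largest probability of a wrong estimate over all users and requests.

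\begin{definition}
A nonnegative tuple $(M_1,M_2,(R_{ab})_{a,b\in[N]})$ is \emph{achievable} if, for every $\epsilon>0$, there is a code with $L\geq1/\epsilon$ and error probability at most $\epsilon$ such that
\[
m_k\leq(M_k+\epsilon)L,\qquad r_{ab}\leq(R_{ab}+\epsilon)L
\]
for all $k,a,b$. The set of achievable tuples is the \emph{memory-rate region}.
\end{definition}

The region determines the usual performance measures. The optimal worst-case rate is the least achievable value of $\max_{a,b}R_{ab}$. If the requests have joint distribution $P$, the optimal expected rate is the least achievable value of $\sum_{a,b}P(a,b)R_{ab}$.

\subsection{Formulation of Storage and Delivery Rates}
Consider nonnegative weights $s_{ab}=s_{ba}$ on the edges of a complete graph with vertex set $\mathcal V$. Let $\tau(s)$ be the largest total weight of a forest in this graph. For $\theta\geq0$, let $G_\theta$ be the graph on $\mathcal V$ whose edges are the pairs with $s_{ab}>\theta$. Let $c(G_\theta)$ be its number of connected components, including isolated vertices. We will repeatedly use the identity
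\begin{equation}\label{eq:level}
\tau(s)=\int_0^\infty\bigl(|\mathcal V|-c(G_\theta)\bigr)\,d\theta ,
\end{equation}
which is reviewed in Appendix~\ref{app:review}.

\begin{definition}\label{def:profile}
A \emph{profile} consists of nonnegative numbers $u_n,v_n,w_n$ for $n\in[N]$ and $s_{ab}=s_{ba}$ for distinct $a,b\in[N]$. It is \emph{admissible} for $(F,M_1,M_2)$ if
\begin{subequations}\label{eq:adm}
\begin{align}
&\max\{u_n,v_n\}\leq w_n, && n\in[N],\label{eq:admA}\\
&w_b+s_{ab}\leq F_b, && a\neq b,\label{eq:admB}\\
&\sum_n u_n\leq M_1,\qquad \sum_n v_n\leq M_2,\label{eq:admC}\\
&\sum_n\max\{w_n,u_n+v_n\}+\tau(s)\leq M_1+M_2.\label{eq:admD}
\end{align}
\end{subequations}
The \emph{rates} of the profile are
\begin{subequations}\label{eq:rates}
\begin{align}
\rho_{ab}&=F_a+F_b-s_{ab}-\min\{u_a+w_b,\ w_a+v_b\}, && a\neq b,\\
\rho_{aa}&=F_a-\min\{u_a,v_a\}.
\end{align}
\end{subequations}
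\end{definition}

One may think of $u_n$, $v_n$ and $w_n$ as the amounts of file $n$ that can be read from the first cache, from the second cache, and from both caches together. The parameter $s_{ab}$ is the additional amount of file $b$ that the two caches reveal once file $a$ is known.

The function $\tau$ is a maximum of finitely many linear functions. Hence, the admissible profiles form a polytope, and each $\rho_{ab}$ is a convex piecewise linear function of the profile.

\section{Reduction of Arbitrary Codes to Profiles}\label{sec:converse}
Throughout this section we fix an arbitrary code and measure all quantities in bits.

\subsection{A Bound on the Delivery Rate}
\begin{lemma}\label{lem:rate}
If the error probability is at most $\epsilon$, then for all $a,b\in[N]$,
\begin{align*}
r_{ab}+2+\epsilon(f_a+f_b)\geq\max\bigl\{&H(W_a|Z_1)+H(W_b|Z,W_a),\\
&H(W_b|Z_2)+H(W_a|Z,W_b)\bigr\}.
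\end{align*}
\end{lemma}
\begin{IEEEproof}
With $X=X_{ab}$, we have
\begin{align*}
r_{ab}\geq H(X|Z_1)&=I(X;W_a|Z_1)+H(X|Z_1,W_a)\\
&\geq I(X;W_a|Z_1)+I(X;W_b|Z,W_a).
\end{align*}
Fano's inequality gives $H(W_a|X,Z_1)\leq1+\epsilon f_a$ and $H(W_b|X,Z,W_a)\leq1+\epsilon f_b$. This proves the first bound. The second follows by exchanging the users.
\end{IEEEproof}

\subsection{A Spanning Tree Bound on the Storage}
Define
\begin{equation}\label{eq:hat}
u_n=I(W_n;Z_1),\quad v_n=I(W_n;Z_2),\quad \hat w_n=I(W_n;Z),\quad \hat s_{ab}=I(W_a;W_b|Z).
\end{equation}
The files are independent, so for $a\neq b$,
\begin{equation}\label{eq:hatsum}
\hat w_b+\hat s_{ab}=I(W_b;Z,W_a)=I(W_b;Z|W_a)\leq f_b .
\end{equation}
To account for information that is duplicated in the two caches, we add a vertex $0$, called the root, and set
\[
\hat s_{0n}=(u_n+v_n-\hat w_n)^+ .
\]
Thus $\hat s$ is a weight function on the complete graph with vertex set $\{0\}\cup[N]$.

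\begin{lemma}\label{lem:tree}
We have $\sum_n\hat w_n+\tau(\hat s)\leq H(Z_1)+H(Z_2)$.
\end{lemma}
\begin{IEEEproof}
The weights are nonnegative, so $\tau(\hat s)$ is attained by a spanning tree. Root this tree at $0$, and let $\pi(n)$ be the parent of $n$. Put
\[
S=\{n:\pi(n)=0,\ \hat s_{0n}>0\}.
\]
List the files so that those in $S$ come first and every file whose parent is a file comes after that parent. Let $T_n$ be the set of files listed before $n$. Then
\begin{align*}
H(Z_1)+H(Z_2)&\geq I(W_S;Z_1)+I(W_S;Z_2)+H(Z|W_S)\\
&\geq\sum_{n\in S}(u_n+v_n)+\sum_{n\notin S}I(W_n;Z|W_{T_n}),
\end{align*}
where the second step uses the chain rule and the independence of the files.

For $n\in S$, we have $u_n+v_n=\hat w_n+\hat s_{0n}$. For $n\notin S$, independence gives $I(W_n;Z|W_{T_n})=I(W_n;Z,W_{T_n})$. If $\pi(n)\neq0$, then $\pi(n)\in T_n$, and this quantity is at least $\hat w_n+\hat s_{\pi(n)n}$ by (\ref{eq:hatsum}). If $\pi(n)=0$, it is at least $\hat w_n$, and $\hat s_{0n}=0$. Every file therefore contributes at least $\hat w_n+\hat s_{\pi(n)n}$, and summing over $n$ proves the lemma.
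\end{IEEEproof}

\subsection{Removal of the Root}
The numbers in (\ref{eq:hat}) need not form an admissible profile. We now modify them using the level sets of $\hat s$. At each level, the files that are connected to the root will be treated as known to the two caches together.

\begin{proposition}\label{pr:reduction}
There is a profile $(u,v,w,s)$, with $u$ and $v$ as in (\ref{eq:hat}), that is admissible for $(f,m_1,m_2)$ and satisfies
\begin{equation}\label{eq:dominate}
H(W_b|Z,W_a)\geq f_b-w_b-s_{ab}\qquad\text{for all }a\neq b.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\hat G_\theta$ be the level graphs of $\hat s$. Let $\beta_n$ be the maximum, over all paths from $0$ to $n$, of the smallest weight on the path. Then $n$ is connected to $0$ in $\hat G_\theta$ if and only if $\theta<\beta_n$. Also,
\begin{equation}\label{eq:beta}
\beta_n\geq\hat s_{0n},\qquad \beta_b\geq\min\{\beta_a,\hat s_{ab}\}.
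\end{equation}
Define
\[
w_n=\min\{f_n,\hat w_n+\beta_n\},\qquad s_{ab}=\bigl(\hat s_{ab}-\max\{\beta_a,\beta_b\}\bigr)^+ .
\]
If $\beta_b<\beta_a$, then (\ref{eq:beta}) forces $\hat s_{ab}\leq\beta_b$. Consequently,
\begin{equation}\label{eq:sab}
s_{ab}=(\hat s_{ab}-\beta_b)^+\quad\text{for all }a\neq b,
\end{equation}
and $s_{ab}>0$ implies $\beta_a=\beta_b$.

We first prove (\ref{eq:dominate}). By (\ref{eq:hatsum}), it is equivalent to $w_b+s_{ab}\geq\hat w_b+\hat s_{ab}$. If $w_b=f_b$, this follows from (\ref{eq:hatsum}). Otherwise $w_b=\hat w_b+\beta_b$, and it follows from (\ref{eq:sab}).

Next, $\max\{u_n,v_n\}\leq\hat w_n\leq w_n$, which is (\ref{eq:admA}). Condition (\ref{eq:admB}) is immediate if $s_{ab}=0$. If $s_{ab}>0$, then (\ref{eq:sab}) gives $w_b+s_{ab}\leq\hat w_b+\hat s_{ab}\leq f_b$. The independence of the files gives $\sum_nu_n\leq H(Z_1)\leq m_1$, and likewise for $v$. This is (\ref{eq:admC}).

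It remains to prove (\ref{eq:admD}). Take a forest $\mathcal F$ on $[N]$ that attains $\tau(s)$ and contains only edges with $s_{ab}>0$. For $\theta\geq0$, let $\mathcal F_\theta$ consist of the edges $ab$ of $\mathcal F$ with
\[
\beta_a=\beta_b\leq\theta<\hat s_{ab}.
\]
Then $\int_0^\infty|\mathcal F_\theta|\,d\theta=\tau(s)$. The edges of $\mathcal F_\theta$ belong to $\hat G_\theta$ and lie outside the component of $0$. A spanning tree of that component has $|\{n:\beta_n>\theta\}|$ edges, and together with $\mathcal F_\theta$ it forms a forest in $\hat G_\theta$. Therefore,
\[
|\{n:\beta_n>\theta\}|+|\mathcal F_\theta|\leq N+1-c(\hat G_\theta).
\]
Integrating over $\theta$ and using (\ref{eq:level}) gives $\sum_n\beta_n+\tau(s)\leq\tau(\hat s)$. By (\ref{eq:beta}), we also have $\max\{w_n,u_n+v_n\}\leq\hat w_n+\beta_n$. Hence,
\[
\sum_n\max\{w_n,u_n+v_n\}+\tau(s)\leq\sum_n\hat w_n+\tau(\hat s)\leq m_1+m_2,
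\]
where the last step is Lemma~\ref{lem:tree}.
\end{IEEEproof}

\section{Optimal Codes and the Memory-Rate Region}\label{sec:region}
Let $x_{n,1},\ldots,x_{n,f_n}$ be the bits of file $n$, regarded as linear forms over $\mathbb F_2$, and let $V_n$ be their span. A linear cache is a subspace of $V_1\oplus\cdots\oplus V_N$. It is stored by recording the values of a basis.

\subsection{Placement}
\begin{lemma}\label{lem:placement}
Suppose that an integer profile is admissible for $(f,m_1,m_2)$, where $m_1$ and $m_2$ are integers. Then there are subspaces $U_1,U_2$ with $\dim U_k\leq m_k$ such that, with $J=U_1+U_2$,
\begin{subequations}\label{eq:dims}
\begin{align}
\dim\bigl((U_1+V_n)/U_1\bigr)&\leq f_n-u_n,\\
\dim\bigl((U_2+V_n)/U_2\bigr)&\leq f_n-v_n,\\
\dim\bigl((J+V_a+V_b)/(J+V_a)\bigr)&\leq f_b-w_b-s_{ab},\qquad a\neq b.\label{eq:dimsC}
\end{align}
\end{subequations}
Each $U_k$ has a basis consisting of single bits and of sums of two bits from different files. If $s=0$, single bits suffice.
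\end{lemma}
\begin{IEEEproof}
Let
\[
A_1=\operatorname{span}\{x_{n,i}:1\leq i\leq u_n\},\qquad
A_2=\operatorname{span}\{x_{n,i}:w_n-v_n<i\leq w_n\}.
\]
Define $J$ as the span of
\begin{equation}\label{eq:generators}
\{x_{n,i}:1\leq i\leq w_n\}\ \cup\ \{x_{a,w_a+\ell}+x_{b,w_b+\ell}:a\neq b,\ 1\leq\ell\leq s_{ab}\}.
\end{equation}
All these bits exist by (\ref{eq:admA}) and (\ref{eq:admB}), and $A_1+A_2\subseteq J$.

For a fixed $\ell$, the sums in (\ref{eq:generators}) are the incidence vectors of the edges of $G_{\ell-1}$. They span a space of dimension $N-c(G_{\ell-1})$. Different values of $\ell$ involve disjoint sets of bits, and none of these bits occurs in the first set in (\ref{eq:generators}). Thus (\ref{eq:level}) gives $\dim J=\sum_nw_n+\tau(s)$.

Since $\dim(A_1+A_2)=\sum_n\min\{w_n,u_n+v_n\}$, we obtain
\begin{align*}
\dim J-\dim(A_1+A_2)&=\sum_n\bigl(\max\{w_n,u_n+v_n\}-u_n-v_n\bigr)+\tau(s)\\
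&\leq\Bigl(m_1-\sum_nu_n\Bigr)+\Bigl(m_2-\sum_nv_n\Bigr)
\end{align*}
from (\ref{eq:admD}). Both terms on the right are nonnegative by (\ref{eq:admC}). Extend a basis of $A_1+A_2$ to a basis of $J$ with vectors from (\ref{eq:generators}). Divide the added vectors between the users in any way that gives at most $m_1-\sum_nu_n$ to user 1 and at most $m_2-\sum_nv_n$ to user 2. Let $U_k$ be spanned by $A_k$ and the vectors given to user $k$. Then $\dim U_k\leq m_k$ and $U_1+U_2=J$.

The first two inequalities in (\ref{eq:dims}) hold because $A_k\subseteq U_k$. The third holds because $J+V_a$ contains $x_{b,i}$ for every $i\leq w_b+s_{ab}$.
\end{IEEEproof}

\subsection{Delivery}
The next lemma shows that the bound in Lemma~\ref{lem:rate} is tight for linear caches. It is a case of \cite[Theorem~3]{SJ}.

\begin{lemma}\label{lem:delivery}
Let the caches be subspaces $U_1,U_2$, and put $Y_1=U_1+V_a$ and $Y_2=U_2+V_b$. The request $(a,b)$ can be served without error by a linear message of length
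\[
\max\left\{\dim\frac{Y_1}{U_1}+\dim\frac{Y_1+Y_2}{Y_1+U_2},\ \
\dim\frac{Y_2}{U_2}+\dim\frac{Y_1+Y_2}{Y_2+U_1}\right\}.
\]
\end{lemma}
\begin{IEEEproof}
Put $Q=Y_1\cap Y_2$ and $Q_k=Q\cap U_k$. Choose subspaces $E_0,E_1,E_2,D_1,D_2$ such that
\[
Q_k=(Q_1\cap Q_2)\oplus E_k,\qquad Q=(Q_1+Q_2)\oplus E_0,\qquad Y_k=(U_k+Q)\oplus D_k .
\]
Denote their dimensions by $e_0,e_1,e_2,d_1,d_2$. The server sends the values of bases of $E_0$, $D_1$ and $D_2$. It also sends the componentwise sum of the values of bases of $E_1$ and $E_2$, with the shorter list padded by zeros.

User 1 knows $E_1$ and therefore recovers $E_2$. It then knows $Q$ and $D_1$, and hence all of $Y_1\supseteq V_a$. User 2 decodes in the same way. The message has length $e_0+d_1+d_2+\max\{e_1,e_2\}$.

Since $(U_1+Q)/U_1\cong Q/Q_1$, we have $\dim(Y_1/U_1)=e_0+e_2+d_1$. Since $U_2\subseteq Y_2$, we have $U_2+Q=Y_2\cap(Y_1+U_2)$, and therefore
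\[
d_2=\dim\frac{Y_2}{Y_2\cap(Y_1+U_2)}=\dim\frac{Y_1+Y_2}{Y_1+U_2}.
\]
The first expression in the lemma thus equals $e_0+e_2+d_1+d_2$. By symmetry, the second equals $e_0+e_1+d_1+d_2$.
\end{IEEEproof}

\begin{example}
Take four files of one bit each, with $u=v=w=0$ and $s_{ab}=1$ for all pairs. Then $\tau(s)=3$. For $(m_1,m_2)=(2,1)$ we may store
\[
Z_1=(W_1+W_2,\ W_3+W_4),\qquad Z_2=W_2+W_3 .
\]
Neither cache links file 1 to file 4. Nevertheless, the single bit $W_2+W_3+W_4$ serves the request $(1,4)$. User 1 adds both of its cached bits to it and obtains $W_1$. User 2 adds its cached bit and obtains $W_4$.
\end{example}

\subsection{The Memory-Rate Region}
\begin{theorem}\label{th:region}
For any $N\geq2$ and any file sizes $F_1,\ldots,F_N$, a tuple $(M_1,M_2,(R_{ab}))$ is achievable if and only if there is a profile, admissible for $(F,M_1,M_2)$, such that
\[
R_{ab}\geq\rho_{ab}\qquad\text{for all }a,b\in[N].
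\]
Every achievable tuple is achieved by binary linear codes with no error, in which each cached symbol is one bit of the library or the sum of two bits from different files. The rates of an admissible profile with $s=0$ are achieved with uncoded placement.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

\begin{corollary}
The memory-rate region is a polyhedron. For rational data, the optimal worst-case rate and the optimal expected rate under any joint distribution of the requests can be computed in polynomial time.
\end{corollary}
\begin{IEEEproof}
Introduce variables $h_n$ with $h_n\geq w_n$ and $h_n\geq u_n+v_n$. Replace (\ref{eq:admD}) by the inequalities
\[
\sum_nh_n+\sum_{ab\in\mathcal F}s_{ab}\leq M_1+M_2,
\]
one for each forest $\mathcal F$. Each condition $R_{ab}\geq\rho_{ab}$ is a pair of linear inequalities. The region is therefore a projection of a polyhedron, and both optimization problems are linear programs. There are $O(N^2)$ variables, and $O(N^2)$ constraints other than those for forests. A violated forest constraint can be found by computing a maximum-weight forest. The ellipsoid method then applies \cite{GLS}.
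\end{IEEEproof}

As an illustration, let $F_n=1$ for all $n$ and $M_1\leq M_2$. Consider the constant profile
\[
u_n=v_n=\frac{M_1}{N},\qquad w_n=\frac{2M_1}{N},\qquad s_{ab}=\frac{M_2-M_1}{N-1}.
\]
It is admissible when $w_b+s_{ab}\leq1$. For distinct requests its rate is $2-3M_1/N-(M_2-M_1)/(N-1)$, which is one of the expressions in \cite[Theorem~1]{Cao}. In that setting all edges have the same weight, so every spanning tree has the same cost.

\section{Optimal Expected Rate for Nonuniform Demands}\label{sec:expected}
We now take $M_1=M_2=M$ and assume that the request distribution is symmetric, that is, $P(a,b)=P(b,a)$. Let
\[
q_n=P(n,n)+2\sum_{b\neq n}P(n,b)
\]
be the probability that file $n$ is requested by at least one user.

\subsection{Optimality of Uncoded Placement}
A component of $c$ files in a level graph of $s$ uses $c-1$ units of storage. One can instead spread this storage evenly over uncoded bits of the $c$ files. If $c\geq3$, this change does not increase any rate. If $c=2$, it is worse when the two files are requested together and better when only one of them is requested. The next theorem shows that this comparison decides whether coding in the caches can help.

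\begin{theorem}\label{th:uncoded}
For a symmetric distribution $P$, the following statements are equivalent.
\begin{enumerate}
\item For all file sizes and every common cache size $M$, the optimal expected rate is achieved with uncoded placement.
\item For all $a\neq b$,
\begin{equation}\label{eq:condition}
q_a+q_b\geq6P(a,b).
\end{equation}
\end{enumerate}
If (\ref{eq:condition}) holds, then some optimal profile has $s=0$, $u=v$ and $u_n\leq w_n\leq2u_n$ for all $n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:uncoded}.
\end{IEEEproof}

\begin{corollary}\label{cor:iid}
Suppose that two users with equal caches draw their requests independently from a common distribution $p$. Then uncoded placement is optimal among all codes, for all $N$, $p$, $F$ and $M$. The same holds if $p$ is itself random and the requests are independent given $p$.
\end{corollary}
\begin{IEEEproof}
Here $P(a,b)=p_ap_b$ and $q_n=2p_n-p_n^2$. Since $p_a+p_b\leq1$,
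\[
q_a+q_b\geq2(p_a+p_b)^2-p_a^2-p_b^2=6p_ap_b+(p_a-p_b)^2 .
\]
Condition (\ref{eq:condition}) is linear in $P$, so it is preserved by mixtures.
\end{IEEEproof}

The assumption of equal caches cannot be dropped. Take two equally popular files of size 1, independent requests and $(M_1,M_2)=(1,0)$. Storing $W_1+W_2$, as in \cite{Cao}, gives rate 1 for every request. With uncoded placement, Lemma~\ref{lem:rate} gives $R_{12}+R_{21}\geq3$ and $R_{11},R_{22}\geq1$, so the expected rate is at least $5/4$.

\subsection{The Optimal Tradeoff for Files of Equal Size}
Let $F_n=1$ for all $n$. Suppose that the requests are independent with common distribution $p_1\geq\cdots\geq p_N$, and put $\varphi(t)=t-t^2/2$. For integers $0\leq i\leq j\leq N$, consider the following placement:
\begin{itemize}
\item both users store files $1,\ldots,i$ in full;
\item the users store complementary halves of files $i+1,\ldots,j$;
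\item the remaining files are not stored.
\end{itemize}
Its cache size and expected rate are
\begin{equation}\label{eq:points}
\mu_{ij}=\frac{i+j}{2},\qquad
\bar R_{ij}=\varphi\Bigl(\sum_{n=i+1}^{j}p_n\Bigr)+\sum_{n=j+1}^{N}p_n(2-p_n).
\end{equation}

\begin{theorem}\label{th:popularity}
For $0\leq M\leq N$, the optimal expected rate among all codes is the value at $M$ of the lower convex envelope of the points $(\mu_{ij},\bar R_{ij})$, $0\leq i\leq j\leq N$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:popularity}.
\end{IEEEproof}

For uniform popularity, the envelope joins $(0,2-1/N)$, $(N/2,1/2)$ and $(N,0)$, in agreement with \cite{YMA}. For other distributions, it can be necessary to store some files in full while splitting others.

\begin{example}
Let $N=11$, $p_1=0.9$ and $p_2=\cdots=p_{11}=0.01$. The choice $(i,j)=(1,11)$ has $M=6$ and expected rate $0.095$. Now consider the placements that treat all their cached files alike, namely those with $i=0$ or $i=j$. The points with $i=j\geq1$ lie on the line $R=0.0199\,(11-M)$. The points with $i=0$ have rate at least $0.495$ and lie above this line. Memory sharing among these placements therefore gives at least $0.0995$ at $M=6$.
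\end{example}

This example conflicts with two structural statements in earlier work, neither of which is used in our proofs. In a popularity-first placement, the size of each type of cached subfile is nonincreasing in $n$. Its cache size and rate are then those of a mixture of placements with $i=0$ or $i=j$. Such placements are thus not always optimal for two users, contrary to a statement in \cite{DD}. Under the delivery rule of \cite{SLB}, which sends an uncached part twice if both users request it, the two figures in the example become $0.095$ and $0.1$. Hence, memory sharing among the two-group placements described there is not always optimal either.

\section{Conclusion}\label{sec:con}
We determined the memory-rate region of coded caching with two users, for any number of files, arbitrary file and cache sizes, and a separate rate for each request. A spanning forest accounts for all the useful dependence that two caches can create among the files, and sums of two bits realize it at the least possible cost. For equal caches and a common popularity distribution, coding in the caches gives no reduction of the expected rate. With files of equal size, the optimum is obtained by memory sharing among placements with at most three groups. Our results are limited to two users. The delivery scheme in Lemma~\ref{lem:delivery} depends on this assumption, and we do not settle the problem for three or more users.

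\appendices
\section{Review of Lov\'asz Extensions and Forests}\label{app:review}
Let $\Phi$ be a set function on a finite set, with $\Phi(\emptyset)=0$. Its Lov\'asz extension \cite{Lovasz} maps a nonnegative vector $x$ to
\[
\int_0^\infty\Phi(\{i:x_i>\theta\})\,d\theta .
\]
We use two instances, in both of which $\Phi$ is submodular.

In the first, $\Phi(E)=|\mathcal V|-c((\mathcal V,E))$ is the largest size of a forest in the edge set $E$. Identity (\ref{eq:level}) says that its Lov\'asz extension is $\tau$. This is the usual analysis of the greedy algorithm \cite{Edmonds}. Indeed, every forest $\mathcal F$ satisfies
\[
\sum_{ab\in\mathcal F}s_{ab}=\int_0^\infty|\mathcal F\cap G_\theta|\,d\theta
\leq\int_0^\infty\bigl(|\mathcal V|-c(G_\theta)\bigr)\,d\theta .
\]
Now scan the edges in order of nonincreasing weight, and keep each edge that closes no cycle. The resulting forest contains a spanning forest of every $G_\theta$, so it attains equality.

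In the second instance, $\Phi(B)=1-(1-p(B))^2=2\varphi(p(B))$, where $p(B)=\sum_{n\in B}p_n$. This is the probability that at least one of two independent requests $a,b$ falls in $B$. Integrating the tail probability of the maximum gives
\begin{equation}\label{eq:emax}
\frac12\,\mathbb E\max\{x_a,x_b\}=\int_0^\infty\varphi\bigl(p(\{n:x_n>\theta\})\bigr)\,d\theta .
\end{equation}
Lov\'asz extensions of this kind were used to describe expected delivery rates in \cite{SLB}.

\section{Proof of Theorem~\ref{th:region}}\label{app:region}
\emph{Converse.} Let the tuple be achievable. Fix $\epsilon>0$ and a corresponding code, and take the profile in Proposition~\ref{pr:reduction}. We have
\[
H(W_a|Z_1)=f_a-u_a,\qquad H(W_b|Z_2)=f_b-v_b .
\]
For $a\neq b$, apply (\ref{eq:dominate}) to both orders of the two files. Lemma~\ref{lem:rate} then gives
\[
r_{ab}+2+\epsilon(f_a+f_b)\geq f_a+f_b-s_{ab}-\min\{u_a+w_b,\ w_a+v_b\}.
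\]
For $a=b$, it gives $r_{aa}+2+2\epsilon f_a\geq f_a-\min\{u_a,v_a\}$.

Divide the profile by $L$. Since $f_n\leq F_nL$, the result is admissible for $(F,M_1+\epsilon,M_2+\epsilon)$. Since $f_n>F_nL-1$ and $1/L\leq\epsilon$, its rates satisfy
\[
\rho_{ab}\leq R_{ab}+\epsilon\,(5+F_a+F_b).
\]
All its entries lie in $[0,\max_nF_n]$. As $\epsilon\to0$, a subsequence of these profiles therefore converges. The functions in (\ref{eq:adm}) and (\ref{eq:rates}) are continuous. Hence, the limit is admissible for $(F,M_1,M_2)$ and satisfies $\rho_{ab}\leq R_{ab}$.

\emph{Achievability.} Take an admissible profile. Multiply its entries by $L$, round them down, and let $m_k=\lceil M_kL\rceil$. Rounding preserves (\ref{eq:admA}). It preserves (\ref{eq:admB}) because $\lfloor x\rfloor+\lfloor y\rfloor\leq\lfloor x+y\rfloor$. The left sides of (\ref{eq:admC}) and (\ref{eq:admD}) are nondecreasing and positively homogeneous, so these conditions hold as well. The integer profile is thus admissible for $(f,m_1,m_2)$.

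Use the placement of Lemma~\ref{lem:placement} and the delivery of Lemma~\ref{lem:delivery}. Notice that
\[
Y_1+Y_2=J+V_a+V_b,\qquad Y_1+U_2=J+V_a,\qquad Y_2+U_1=J+V_b .
\]
For $a\neq b$, (\ref{eq:dims}) bounds the message length, in terms of the integer profile, by
\[
\max\bigl\{(f_a-u_a)+(f_b-w_b-s_{ab}),\ (f_b-v_b)+(f_a-w_a-s_{ab})\bigr\}.
\]
For $a=b$, the three spaces above coincide, and the length is at most $f_a-\min\{u_a,v_a\}$. In both cases the length is at most $L\rho_{ab}+3$, where $\rho_{ab}$ refers to the original profile. Letting $L\to\infty$ proves achievability. The statements on the form of the caches follow from Lemma~\ref{lem:placement}.

\section{Proof of Theorem~\ref{th:uncoded}}\label{app:uncoded}
Define the savings of a profile by
\[
g_{aa}=\min\{u_a,v_a\},\qquad g_{ab}=s_{ab}+\min\{u_a+w_b,\ w_a+v_b\}\quad(a\neq b).
\]
Its expected rate is $\sum_nq_nF_n-g$, where $g=\sum_{a,b}P(a,b)g_{ab}$. By Theorem~\ref{th:region}, the optimal expected rate is obtained by maximizing $g$ over the admissible profiles.

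\subsection{Sufficiency of (\ref{eq:condition})}
Take an optimal profile. Exchanging $u$ and $v$ preserves admissibility and exchanges $g_{ab}$ with $g_{ba}$. It therefore preserves $g$. The admissible set is convex and $g$ is concave, so by averaging we may assume that $u=v$. Condition (\ref{eq:admC}) then follows from (\ref{eq:admD}).

For $\theta\geq0$, let $C_n(\theta)$ be the component of $n$ in $G_\theta$. Define
\[
\kappa_n(\theta)=1-\frac1{|C_n(\theta)|},\qquad y_n=\int_0^\infty\kappa_n(\theta)\,d\theta .
\]
Since $\sum_n\kappa_n(\theta)=N-c(G_\theta)$, identity (\ref{eq:level}) gives $\sum_ny_n=\tau(s)$. Moreover, $\kappa_n(\theta)=0$ for $\theta\geq\max_{a\neq n}s_{an}$. Hence, $y_n\leq F_n-w_n$ by (\ref{eq:admB}). Consider the profile
\[
u_n'=v_n'=u_n+\frac{y_n}2,\qquad w_n'=w_n+y_n,\qquad s'=0 .
\]
It satisfies $u_n'\leq w_n'\leq F_n$ and
\[
\sum_n\max\{w_n',2u_n'\}=\sum_n\max\{w_n,2u_n\}+\tau(s)\leq2M .
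\]
It is therefore admissible. We show that its expected saving $g'$ is at least $g$.

Clearly $g_{aa}'-g_{aa}=y_a/2$. For $a\neq b$, the two terms of the minimum in $g_{ab}$ increase by $y_a/2+y_b$ and $y_a+y_b/2$. Consequently,
\[
g_{ab}'-g_{ab}\geq\int_0^\infty\left[\frac{\kappa_a+\kappa_b}{2}+\frac{\min\{\kappa_a,\kappa_b\}}{2}-\mathbf 1\{s_{ab}>\theta\}\right]d\theta .
\]
Fix a level $\theta$. For each component $C$ of $G_\theta$, put
\[
\kappa_C=1-\frac1{|C|},\qquad q(C)=\sum_{n\in C}q_n,\qquad P_C=\sum_{a,b\in C,\ a\neq b}P(a,b).
\]
We average the preceding bounds with respect to $P$. The terms $\kappa_a/2$ for equal requests and $(\kappa_a+\kappa_b)/2$ for distinct requests sum to $\sum_nq_n\kappa_n/2$. For two files in different components, the indicator vanishes and the minimum is nonnegative. For two files in the same component $C$, the minimum equals $\kappa_C$ and the indicator is at most 1. Hence,
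\[
g'-g\geq\int_0^\infty\sum_{C\text{ component of }G_\theta}\left[\frac{\kappa_C}2\,q(C)-\Bigl(1-\frac{\kappa_C}2\Bigr)P_C\right]d\theta .
\]
Every bracket is nonnegative:
\begin{itemize}
\item If $|C|=1$, it is zero.
\item If $C=\{a,b\}$, it equals $(q_a+q_b-6P(a,b))/4$, which is nonnegative by (\ref{eq:condition}).
\item If $|C|\geq3$, then $\kappa_C\geq2/3$. Since $q(C)\geq2P_C$, the bracket is at least $(3\kappa_C/2-1)P_C\geq0$.
\end{itemize}
The new profile is therefore optimal. Finally, replace both $u_n'$ and $v_n'$ by $\max\{u_n',w_n'/2\}$. This preserves admissibility and does not decrease any saving. The resulting profile has the form stated in the theorem, and its rates are achieved with uncoded placement by Theorem~\ref{th:region}.

\subsection{Necessity of (\ref{eq:condition})}
Suppose that $q_a+q_b<6\eta$ for some $a\neq b$, where $\eta=P(a,b)$. Then $\eta>0$. Let $F_a=F_b=1$, let all other files have size zero, and let $M=1/2$. The profile with $s_{ab}=1$ and all other entries zero is admissible, and its expected saving is $2\eta$.

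Now consider any code with uncoded placement. Let $Lu_n$, $Lv_n$ and $Lw_n$ be the numbers of bits of file $n$ in the first cache, in the second cache, and in their union. Put $t_n=u_n+v_n$, so that $w_n\leq t_n$ and $t_a+t_b\leq1+2\epsilon$. The files remain independent given the caches. By Lemma~\ref{lem:rate}, the saving of the code is at most that of the profile $(u,v,w,0)$, up to a term that vanishes with $\epsilon$. It suffices to bound the latter.

For $n\in\{a,b\}$ and $n'\notin\{a,b\}$, we have
\[
g_{nn}\leq t_n/2,\qquad g_{nn'}+g_{n'n}=t_n .
\]
These requests contribute at most $t_n(q_n-2\eta)/2$ to $g$. For any $\lambda\in[0,1]$, bounding each minimum by a convex combination gives
\begin{align*}
g_{ab}+g_{ba}&\leq\lambda(t_a+2w_b)+(1-\lambda)(t_b+2w_a)\\
&\leq(2-\lambda)t_a+(1+\lambda)t_b .
\end{align*}
All other requests have zero saving. Therefore,
\[
g\leq\Bigl(\frac{q_a}2+(1-\lambda)\eta\Bigr)t_a+\Bigl(\frac{q_b}2+\lambda\eta\Bigr)t_b .
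\]
Since $q_a,q_b\geq2\eta$ and $q_a+q_b<6\eta$, we have $|q_a-q_b|<2\eta$. We may thus choose $\lambda=1/2+(q_a-q_b)/(4\eta)$. Both coefficients then equal
\[
\frac{q_a+q_b}{4}+\frac\eta2<2\eta .
\]
Letting $\epsilon\to0$ shows that uncoded placement is strictly suboptimal.

\section{Proof of Theorem~\ref{th:popularity}}\label{app:popularity}
By Theorem~\ref{th:uncoded} and the proof of Corollary~\ref{cor:iid}, it suffices to consider profiles with $s=0$, $u=v$ and
\[
u_n\leq w_n\leq\min\{1,2u_n\},\qquad \sum_nu_n\leq M .
\]
Put $x_n=2(w_n-u_n)$. Then $0\leq x_n\leq w_n$ and $u_n=w_n-x_n/2$. The rates in (\ref{eq:rates}) become
\[
\rho_{ab}=(1-w_a)+(1-w_b)+\tfrac12\max\{x_a,x_b\}\quad(a\neq b),\qquad
\rho_{aa}=(1-w_a)+\tfrac12x_a .
\]
The expected rate is therefore
\begin{equation}\label{eq:exprate}
\sum_nq_n(1-w_n)+\tfrac12\,\mathbb E\max\{x_a,x_b\}.
\end{equation}

For a partition $(A,B,C)$ of $[N]$, define
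\[
\mu(A,B,C)=|A|+\frac{|B|}2,\qquad \bar R(A,B,C)=\varphi(p(B))+\sum_{n\in C}q_n .
\]
These are the cache size and the expected rate of the profile with $(u_n,w_n)$ equal to $(1,1)$ on $A$, $(1/2,1)$ on $B$ and $(0,0)$ on $C$. In particular, the points in (\ref{eq:points}) are achievable. Convex combinations of them are achievable because the region is convex.

For the converse, take a profile as above. For $\theta\in[0,1)$, define the partition
\[
A_\theta=\{n:x_n\leq\theta<w_n\},\qquad B_\theta=\{n:\theta<x_n\},\qquad C_\theta=\{n:w_n\leq\theta\}.
\]
Then
\[
\int_0^1\mu(A_\theta,B_\theta,C_\theta)\,d\theta=\sum_n\Bigl(w_n-\frac{x_n}2\Bigr)=\sum_nu_n\leq M .
\]
By (\ref{eq:emax}), the integral $\int_0^1\bar R(A_\theta,B_\theta,C_\theta)\,d\theta$ equals (\ref{eq:exprate}). The storage and the rate of the profile are thus an average of those of partitions.

It remains to sort each partition by popularity. Let $n<n'$, so that $\Delta=p_n-p_{n'}\geq0$. Exchanging the two files leaves $\mu$ unchanged, and it does not increase $\bar R$ in any of the following cases.
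\begin{itemize}
\item If $n\in B$ and $n'\in A$, then $p(B)$ does not increase, and $\varphi$ is nondecreasing on $[0,1]$.
\item If $n\in C$ and $n'\in A$, then $\bar R$ changes by $q_{n'}-q_n\leq0$.
\item If $n\in C$ and $n'\in B$, then $\varphi(p(B))$ increases by at most $\Delta(1-p(B))\leq\Delta(1-p_{n'})$, by concavity. The sum over $C$ decreases by $\Delta(2-p_n-p_{n'})\geq\Delta(1-p_{n'})$.
\end{itemize}
Finitely many such exchanges produce $A=\{1,\ldots,i\}$ and $B=\{i+1,\ldots,j\}$ for some $i\leq j$. Every partition therefore lies on or above the lower convex envelope of the points in (\ref{eq:points}), and so does every average of partitions. This envelope is nonincreasing on $[0,N]$, since it is convex, nonnegative and zero at $N$. As $\sum_nu_n\leq M$, the expected rate is at least its value at $M$.

\end{document}
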